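\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ds}{\mathsf s}
\newcommand{\saw}[1]{\left(\!\!\left(#1\right)\!\!\right)}

\title[Dedekind sums over small subgroups]
{A telescoping proof of the bounds on partial quotients and Dedekind sums
over small subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Borda, Munsch and Shparlinski proved that if $\lambda$ has multiplicative
order $d\ge3$ modulo a prime $p$, then the partial quotients of
$\{\lambda/p\}$ add up to at most $13.44\,p^{1-1/\varphi(d)}$. We derive this
from a telescoping sum. The same computation gives the sharper bound
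$2p^{1-1/\varphi(d)}+2$, and it also proves their correlation bound with a
smaller constant.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Dedekind sums and elements of small order}
For coprime integers $a$ and $b\ge1$, the \emph{Dedekind sum} is
\[
\ds(a,b)=\sum_{c=1}^{b-1}\saw{\frac cb}\saw{\frac{ac}b},
\]
where $(\!(\xi)\!)$ equals $\{\xi\}-1/2$ for $\xi\notin\Z$ and vanishes on $\Z$.

Let $p$ be an odd prime and let $\mathcal G\subseteq\F_p^*$ be a subgroup of odd
order. Louboutin~\cite[Theorem~2]{Lou} expressed the mean square of
$L(1,\chi)$, over the odd characters $\chi$ trivial on $\mathcal G$, through
the sums $\ds(\lambda,p)$ with $\lambda\in\mathcal G$; see~\cite{LoMu1,MuSh}
for the asymptotics of such moments. This raises the question of how large
$\ds(\lambda,p)$ can be when $\lambda$ has a given order $d$. For odd $d\ge3$,
Louboutin and Munsch~\cite[Theorem~3.1]{LoMu2} used discrepancy estimates to
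show that
\[
\ds(\lambda,p)=O\bigl(p^{1-1/\varphi(d)}(\log p)^2\bigr),
\]
and they conjectured that the logarithms are not needed.

Borda, Munsch and Shparlinski settled this conjecture. Their main
theorem~\cite[Theorem~2.1]{BMS} says that for every $d\ge3$ the partial
quotients of $\{\lambda/p\}=[0;a_1,\ldots,a_n]$ obey
\begin{equation}\label{eq:BMS}
a_1+\cdots+a_n\le13.44\,p^{1-1/\varphi(d)}.
\end{equation}
They then pass to Dedekind sums by the formula of Barkan~\cite{Bar} and
Hickerson~\cite{Hick}.

\subsection{Summary of results and methods}
We give a shorter proof of~\eqref{eq:BMS} and of its correlation
analogue~\cite[Theorem~2.6]{BMS}, under the same hypotheses and with better
constants. The results of~\cite{BMS} that involve moments of $L$-functions are
not considered here.

The only earlier proof of~\eqref{eq:BMS} known to us is the original one. It
starts from a lower bound for the solutions of $r\equiv\pm\lambda q\pmod p$ and
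combines it with the approximation property of convergents to estimate each
$a_i$ separately. The indices are split into two ranges according to the size
of the denominators, and each range is summed by comparison with the series of
reciprocal Fibonacci numbers.

We keep the lower bound and drop all the later steps. No individual partial
quotient is estimated. Instead, we attach to $a_i$ the weight $r_i+q_i$, where
$r_i$ is a remainder in Euclid's algorithm and $q_i$ is the denominator of a
convergent. Every weight is at least $p^{1/\varphi(d)}$, while the weighted sum
telescopes to less than $4p$.

The ingredients are not new. The lower bound, Lemma~\ref{lem:small}, is due
together with its proof to~\cite[Lemma~3.3]{BMS}, which
refines~\cite[Lemma~4.6]{LoMu1}; we include the argument in full. The two
identities in Lemma~\ref{lem:tel} are classical, and the one for the
denominators is already used in~\cite[Section~4.3]{BMS}, alongside a case
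distinction and the Fibonacci series. Our contribution is the observation that,
once it is paired with the identity for the remainders, nothing else is needed.

\subsection{Notation and conventions}
Throughout, $p$ is a prime, $\varphi$ is Euler's function, and elements of
$\F_p^*$ are identified with the integers $1,\ldots,p-1$. For coprime integers
$1\le a<b$ with $a/b=[0;a_1,\ldots,a_n]$ we put
\[
S(a,b)=a_1+\cdots+a_n.
\]
The two continued fraction expansions of $a/b$ give the same sum, so we may
take $a_n>1$.

\section{Bounds on Dedekind sums}

\subsection{Pointwise bounds}
Our first result contains~\eqref{eq:BMS}.

\begin{thm}\label{thm:main}
If $\lambda\in\F_p^*$ has order $d\ge3$, then
\begin{equation}\label{eq:four}
S(\lambda,p)<4p^{1-1/\varphi(d)}.
\end{equation}
More precisely,
\begin{equation}\label{eq:two}
S(\lambda,p)<2p^{1-1/\varphi(d)}+2.
\end{equation}
\end{thm}

By Lemma~\ref{lem:Ded} below, the bound~\eqref{eq:two} yields the following
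version of~\cite[Corollary~2.2]{BMS}, with $1/6$ in place of $1.12$.

\begin{cor}\label{cor:single}
If $\lambda\in\F_p^*$ has order $d\ge3$, then
\[
|\ds(\lambda,p)|<\frac16\,p^{1-1/\varphi(d)}.
\]
\end{cor}

\begin{rem}
Suppose that $p=a^2+1$ with $a\ge2$. Then $a$ has order $4$ and $a/p=[0;a,a]$,
so $S(a,p)=2\sqrt{p-1}$. The two sides of~\eqref{eq:two} thus differ by less
than $3$. In particular, the coefficient $2$ is asymptotically optimal if there
are infinitely many primes of this form.
\end{rem}

\subsection{Correlation bounds}
The next estimate is~\cite[Theorem~2.6]{BMS}, with $8$ in place of $26.88$.

\begin{thm}\label{thm:corr}
If $\lambda\in\F_p^*$ has order $d\ge3$, then for every $t\in\F_p^*$,
\[
S(\lambda t,p)\,S(t,p)<8p^{2-1/\varphi(d)}.
\]
\end{thm}

Lemma~\ref{lem:Ded} turns this into~\cite[Corollary~2.7]{BMS}, with $1/18$ in
place of $3/16$.

\begin{cor}\label{cor:double}
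If $\lambda\in\F_p^*$ has order $d\ge3$, then for every $t\in\F_p^*$,
\[
|\ds(\lambda t,p)\,\ds(t,p)|<\frac1{18}\,p^{2-1/\varphi(d)}.
\]
\end{cor}

\section{Preliminaries}

\subsection{Weighted sums of partial quotients}
Let $1\le a<b$ be coprime and let $a/b=[0;a_1,\ldots,a_n]$. For $1\le i\le n$
set
\begin{equation}\label{eq:rec}
\begin{aligned}
r_0&=b, &\quad r_1&=a, &\quad r_{i+1}&=r_{i-1}-a_ir_i,\\
q_0&=0, & q_1&=1, & q_{i+1}&=q_{i-1}+a_iq_i.
\end{aligned}
\end{equation}
The $r_i$ are the remainders in Euclid's algorithm, and $q_{i+1}$ is the
denominator of $[0;a_1,\ldots,a_i]$; see~\cite[Chapter~X]{HaWr}. Thus
$r_n=1$, $r_{n+1}=0$, $q_{n+1}=b$, and $1\le r_i,q_i\le b$ for $1\le i\le n$.

\begin{lem}\label{lem:tel}
We have $r_i\equiv(-1)^{i-1}aq_i\pmod b$ for all $i$, and
\[
\sum_{i=1}^na_ir_i=b+r_1-1<2b,\qquad
\sum_{i=1}^na_iq_i=b+q_n-1<2b.
\]
\end{lem}

\begin{proof}
The congruence holds for $i=0,1$, and both of its sides satisfy the recurrence
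$x_{i+1}=x_{i-1}-a_ix_i$. The sums telescope, since $a_ir_i=r_{i-1}-r_{i+1}$
and $a_iq_i=q_{i+1}-q_{i-1}$.
\end{proof}

\subsection{Small solutions to linear congruences}
The order of $\lambda$ enters only through the following fact.

\begin{lem}\label{lem:small}
Let $\lambda\in\F_p^*$ have order $d\ge3$. If $r$ and $q$ are positive integers
with $r\equiv\pm\lambda q\pmod p$, then $r+q\ge p^{1/\varphi(d)}$.
\end{lem}

\begin{proof}
Choose $h=\pm q$ with $r\equiv\lambda h\pmod p$, and consider the integer
\[
A=h^{\varphi(d)}\Phi_d(r/h)=\prod_\zeta(r-\zeta h),
\]
where $\Phi_d$ is the cyclotomic polynomial and $\zeta$ runs over the primitive
$d$-th roots of unity. An element of order $d$ in $\F_p^*$ is a root of
$\Phi_d$, so $A\equiv h^{\varphi(d)}\Phi_d(\lambda)\equiv0\pmod p$. No $\zeta$
is real, so $A\ne0$. Therefore $p\le|A|\le(r+q)^{\varphi(d)}$.
\end{proof}

\subsection{Dedekind sums and continued fractions}
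This subsection is needed only for the two corollaries. We sharpen the
inequality $12|\ds(a,b)|\le S(a,b)$ of~\cite[Lemma~3.2]{BMS}. In place of the
Barkan--Hickerson formula we use the reciprocity law behind
it~\cite[Chapter~2]{RGr}: for coprime positive integers $a$ and $b$,
\begin{equation}\label{eq:recip}
12\,\ds(a,b)+12\,\ds(b,a)=\frac ab+\frac ba+\frac1{ab}-3.
\end{equation}

\begin{lem}\label{lem:Ded}
For coprime $1\le a<b$ we have $12|\ds(a,b)|\le S(a,b)-2$.
\end{lem}

\begin{proof}
We use induction on $b$. For $b=2$ both sides vanish, so let $b\ge3$. It is
enough to treat $a<b/2$, because for such $a$ we have
$(b-a)/b=[0;1,a_1-1,a_2,\ldots,a_n]$ and $\ds(b-a,b)=-\ds(a,b)$. Since
$\ds(b,a)=\ds(b-a,a)$, two applications of~\eqref{eq:recip} give
\[
12\,\ds(a,b)-12\,\ds(a,b-a)=1-\frac{a^2+1}{b(b-a)}\in(0,1).
\]
As $S(a,b)-S(a,b-a)=1$, the bound for $(a,b-a)$ implies the bound for $(a,b)$.
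\end{proof}

\section{Proofs of the main results}

\subsection{Proof of Theorem~\ref{thm:main}}
Take $a/b=\lambda/p$ in~\eqref{eq:rec}. Lemmas~\ref{lem:tel}
and~\ref{lem:small} show that $r_i+q_i\ge p^{1/\varphi(d)}$ for $1\le i\le n$.
Hence
\begin{equation}\label{eq:proof}
p^{1/\varphi(d)}\sum_{i=1}^na_i\le\sum_{i=1}^na_i(r_i+q_i)
=2p+r_1+q_n-2<4p.
\end{equation}
This proves~\eqref{eq:four}, and with it~\eqref{eq:BMS}.

To obtain~\eqref{eq:two}, note that $n\ge2$ because $\lambda\ne1$. Remove from
the weighted sum in~\eqref{eq:proof} one copy of $r_1+q_1=r_1+1$ and one copy
of $r_n+q_n=1+q_n$. There remain $S(\lambda,p)-2$ weights, each at least
$p^{1/\varphi(d)}$, and their total is $2p-4$. \qed

\subsection{Proof of Theorem~\ref{thm:corr}}
Let $a_i,r_i,q_i$ be the numbers attached by~\eqref{eq:rec} to
$\{\lambda t/p\}$, and let $a'_j,r'_j,q'_j$ be those attached to $t/p$, where
$1\le i\le n$ and $1\le j\le n'$. Lemma~\ref{lem:tel} gives
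$r_i\equiv\pm\lambda tq_i$ and $r'_j\equiv\pm tq'_j$ modulo $p$, so that
\[
r_iq'_j\equiv\pm\lambda\,q_ir'_j\pmod p.
\]
Thus $p^{1/\varphi(d)}\le r_iq'_j+q_ir'_j$ by Lemma~\ref{lem:small}. We
multiply by $a_ia'_j$ and sum over $i$ and $j$:
\[
p^{1/\varphi(d)}S(\lambda t,p)\,S(t,p)
\le\sum_ia_ir_i\sum_ja'_jq'_j+\sum_ia_iq_i\sum_ja'_jr'_j.
\]
By Lemma~\ref{lem:tel} each of the four sums is less than $2p$, so the
right-hand side is less than $8p^2$. \qed

\section{Comments}
The argument does not determine the best constant in
Corollary~\ref{cor:single}. The value $1/12$ is conjectured
in~\cite[Section~5]{BMS}. This has to be understood asymptotically, since
Louboutin and Munsch~\cite[Section~7]{LoMu2} record the example $p=127$,
$\lambda=2$, $d=7$, in which
\[
\ds(2,127)/127^{5/6}=0.08903\ldots>1/12.
\]
The best constant valid for all primes therefore lies between $0.089$
and $1/6$.

\end{document}
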